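\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rque}[thm]{Remark}

\newcommand{\site}[1]{\boxed{#1}}
\newcommand{\aD}{\underline{D}}
\newcommand{\aE}{\underline{E}}
\newcommand{\bead}{{\circ}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Insertion and Koornwinder moments]{Insertion in several layers and positivity of rectangular Koornwinder moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Rains' positivity conjecture for Koornwinder moments, coefficientwise in all six parameters, for all rectangular partitions, and more generally for partitions whose parts differ by at most one. The conjecture concerns the case $t=q$, but our result holds for independent Macdonald parameters $q$ and $t$. It follows from a positive formula, given by an algorithm which extends the insertion algorithm of tree-like tableaux to several interacting layers. Its specialisations include the partition function of the PASEP and the modified Macdonald polynomials of rectangular shape in two variables.
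\end{abstract}

\maketitle

\section*{Introduction}

Tree-like tableaux were defined by Aval, Boussicault and Nadeau \cite{ABN}. Like the permutation tableaux used in \cite{CW07}, they describe the steady state of the partially asymmetric exclusion process (PASEP). Their main feature is an insertion algorithm which keeps track of the boundary rates $\alpha,\beta$ and of the asymmetry $q$. At the end of their study of non-ambiguous trees, Aval, Boussicault, Delcroix-Oger, Hivert and Laborde-Zubieta \cite{ABDHL} ask for a higher-dimensional theory with such an algorithm. They also ask how to take $q$ into account.

We approach these questions from the side of the PASEP. With four boundary rates $\alpha,\beta,\gamma,\delta$ and a fugacity $\xi$, its partition function $Z_N$ is a moment of the Askey--Wilson weight \cite{USW}. The $m$-dimensional analogue of this weight is the Koornwinder weight \cite{Koo}, which has one more parameter $t$. For $t=q$, its moments are the ratios of determinants
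\begin{equation}\label{eq:K}
K_\lambda=\frac{\det\left(Z_{\lambda_i+2m-i-j}\right)_{1\le i,j\le m}}{\det\left(Z_{2m-i-j}\right)_{1\le i,j\le m}},
\qquad \lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0).
\end{equation}
Rains conjectured that the numerator of $K_\lambda$ is a polynomial in $\alpha,\beta,\gamma,\delta,\xi,q$ with nonnegative coefficients \cite[Conjecture 4.4]{CW18}.

For one row, the conjecture follows from staircase tableaux \cite{CW11} and their rhombic version \cite{CMW}. For one column, $K_\lambda$ is up to sign a coefficient of a rescaled Askey--Wilson polynomial, and positivity was proven by Cho, Kim and Kim \cite{CKK}, after Kim \cite{Kim} for $\gamma=\delta=0$. For general shapes, there is a product formula at $\xi=q=1$ \cite{CW18}. Cho, Kim, Kim, Lee, Liu and Song \cite{CKKLLS} found the minimal denominator, and settled a stronger conjecture at $(\xi,q)=(1,0)$ and $(1,1)$.

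In the present work we prove the conjecture, with no parameter specialised, whenever $\lambda_1-\lambda_m\le1$. This covers all the Hankel determinants $\det(Z_{N+i+j})_{0\le i,j<m}$. For these shapes we show moreover that the restriction $t=q$ is unnecessary. We do not prove the conjecture for arbitrary $\lambda$. The article is organised as follows.

In Section \ref{sec:moments}, we state the positivity result (Theorem \ref{thm:main} and Corollary \ref{cor:rains}). We then replace the Matrix Ansatz by three local relations on Laurent polynomials (Proposition \ref{prop:local}). These belong to the theory of nonsymmetric Koornwinder polynomials \cite{Sah,Sto,Mac}. That theory was applied to the PASEP in \cite{CGGW,FV} with one variable per lattice site, whereas we use one variable per layer.

Section \ref{sec:histories} describes the algorithm and proves that it computes the moments (Theorem \ref{thm:formula}). A letter is carried once around a word and is reflected at both ends. For $m=1$, this is a classical way to compute with the Matrix Ansatz (see for instance \cite{MS}), and an insertion algorithm compatible with this Ansatz was given for staircase tableaux in \cite{LZ}. The new ingredient is a family of products in $m$ variables which is stable under this operation, and on which every step has a positive weight.

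Finally, Section \ref{sec:special} deals with three specialisations: tree-like tableaux, a product formula at $q=1$, and modified Macdonald polynomials.

\section{Koornwinder moments}\label{sec:moments}

\subsection{Definitions}

The \emph{Matrix Ansatz} \cite{DEHP} is a linear form $\langle\cdot\rangle$ on noncommutative polynomials in $D$ and $E$ such that $\langle1\rangle=1$ and, for all words $U$ and $V$,
\begin{equation}\label{eq:ansatz}
\begin{gathered}
\langle U(DE-qED-D-E)V\rangle=0,\\
\langle(\alpha E-\gamma D-1)U\rangle=0,\qquad
\langle U(\beta D-\delta E-1)\rangle=0.
\end{gathered}
\end{equation}
Such a form exists for generic parameters \cite{USW}. The \emph{partition function} is $Z_N=\langle(\xi D+E)^N\rangle$.

Let $\kappa=\sqrt\xi$. We shall use five Laurent polynomials in a variable $z$:
\[
d=\frac{1+(\kappa z)^{-1}}{1-q},\qquad e=\frac{1+\kappa z}{1-q},\qquad w=d+e=(1-q)\,de,
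\]
\[
x=\xi d+e=\frac{1+\xi+\kappa(z+1/z)}{1-q},\qquad
y=q\xi d+e=\frac{1+q\xi+\kappa(z+q/z)}{1-q}.
\]
Given variables $z_1,\dots,z_m$, we write $d_i=d(z_i)$, $e_i=e(z_i)$, and so on. We also set
\[
[k]_t=1+t+\dots+t^{k-1}\qquad\text{and}\qquad\theta=\frac{1-t}{1-q}.
\]

Define $a_1,a_2,b_1,b_2$ by the factorisations
\begin{equation}\label{eq:ab}
\begin{aligned}
\alpha e-\gamma d-1&=\frac{\alpha\kappa}{1-q}\;z\,(1-a_1/z)(1-a_2/z),\\
\beta d-\delta e-1&=\frac{\beta}{\kappa(1-q)}\;z^{-1}(1-b_1z)(1-b_2z).
\end{aligned}
\end{equation}
This is the usual change of parameters between the PASEP and Askey--Wilson polynomials. Real values of $\alpha,\beta,\gamma,\delta,\xi,q,t$ are called \emph{admissible} if $\alpha,\beta,\xi>0$, $0<q,t<1$, and $a_1,a_2,b_1,b_2$ have modulus less than $1$. They form an open set. For any such $\xi,q,t$, it contains the point $\alpha=\beta=1-q$, $\gamma=\delta=0$.

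We write $(u)_\infty=\prod_{k\ge0}(1-uq^k)$. A list of arguments, or a sign $\pm$, stands for the product over all choices. The \emph{Koornwinder weight} is
\[
\Delta=\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1})_\infty}{(tz_i^{\pm1}z_j^{\pm1})_\infty}\;
\prod_{i}\frac{(z_i^{\pm2})_\infty}{(a_1z_i^{\pm1},a_2z_i^{\pm1},b_1z_i^{\pm1},b_2z_i^{\pm1})_\infty}.
\]
Integrals are taken over the torus $|z_1|=\dots=|z_m|=1$ with its Haar measure. For admissible parameters, $\Delta$ is nonnegative there and $\int\Delta>0$.

\begin{defi}
A partition $\lambda$ with $m$ parts (zeros included) is \emph{almost rectangular} if $\lambda=(N^r,(N-1)^{m-r})$ with $N\ge1$ and $1\le r\le m$. Its \emph{Koornwinder moment} is
\[
M_\lambda=\frac{\int s_\lambda(x_1,\dots,x_m)\,\Delta}{\int\Delta}.
\]
\end{defi}

For such a partition, the Schur polynomial is
\begin{equation}\label{eq:schur}
s_\lambda(x_1,\dots,x_m)=(x_1\cdots x_m)^{N-1}\sum_{i_1<\dots<i_r}x_{i_1}\cdots x_{i_r}.
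\end{equation}
It is also the Macdonald polynomial indexed by $\lambda$, whatever $q$ and $t$ are. We write $(i,j)\in\lambda$ when $1\le j\le\lambda_i$.

\begin{thm}\label{thm:main}
Let $\lambda$ be almost rectangular with $m$ parts. There is a nonzero polynomial $P_\lambda\in\mathbb N[\alpha,\beta,\gamma,\delta,\xi,q,t,\theta]$ such that, for admissible parameters,
\[
M_\lambda=\frac{P_\lambda}{\displaystyle\prod_{(i,j)\in\lambda}\left(\alpha\beta-\gamma\delta\,q^{j-1}t^{2m-1-i}\right)}.
\]
\end{thm}

The denominator does not vanish, since $\gamma\delta/(\alpha\beta)=a_1a_2b_1b_2$. If $t=q^k$ for a positive integer $k$, then $\theta=[k]_q$ and the numerator lies in $\mathbb N[\alpha,\beta,\gamma,\delta,\xi,q]$. The case $k=1$ gives Rains' conjecture for these shapes.

\begin{cor}\label{cor:rains}
Let $\lambda$ be almost rectangular with $m$ parts. Then
\[
K_\lambda\cdot\prod_{(i,j)\in\lambda}\left(\alpha\beta-\gamma\delta\,q^{2m-2+j-i}\right)\ \in\ \mathbb N[\alpha,\beta,\gamma,\delta,\xi,q],
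\]
and this polynomial is the numerator of $K_\lambda$ in lowest terms.
\end{cor}

Both statements are proven in Section \ref{sec:histories}.

\begin{rque}\label{rem:mimachi}
By Mimachi's dual Cauchy identity \cite{Mim}, $((q-1)/\kappa)^{mN}M_{(N^m)}$ is the value at $(-\kappa,\dots,-\kappa)$ of the monic Koornwinder polynomial of shape $(m^N)$ in $N$ variables, with $q$ and $t$ exchanged. Theorem \ref{thm:main} is thus also a positivity property of rectangular Koornwinder polynomials.
\end{rque}

\subsection{Three local relations}

We extend the normalised integral to all Laurent polynomials by means of the nonsymmetric Koornwinder weight. The next two results are standard \cite{Sto,Mac}. We prove them in our notation. Let
\[
\Gamma=\prod_{i<j}\frac{(1-tz_j/z_i)(1-t/(z_iz_j))}{(1-z_j/z_i)(1-1/(z_iz_j))}\;\prod_i\frac{(1-b_1/z_i)(1-b_2/z_i)}{1-z_i^{-2}}.
\]
Then
\begin{equation}\label{eq:weight}
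\Delta\Gamma=\prod_{i<j}\varphi(z_i/z_j)\,\varphi(z_iz_j)\;\prod_i\mu(z_i),
\end{equation}
where
\[
\varphi(s)=\frac{(s,q/s)_\infty}{(ts,qt/s)_\infty},\qquad
\mu(z)=\frac{(z^2,qz^{-2})_\infty}{(a_1z^{\pm1},a_2z^{\pm1},b_1z,b_2z,qb_1/z,qb_2/z)_\infty}.
\]
In particular $\Delta\Gamma$ has no pole on the torus.

\begin{lem}\label{lem:sym}
The linear form $\I(f)=\int f\Delta\Gamma\big/\int\Delta\Gamma$ is well defined, and $\I(s_\lambda(x_1,\dots,x_m))=M_\lambda$.
\end{lem}

\begin{proof}
Let $G$ be the group generated by the permutations and the inversions of the variables. It preserves $\Delta$, the Haar measure and $s_\lambda(x_1,\dots,x_m)$. It is therefore enough to show that $\sum_{g\in G}g\Gamma$ is a nonzero constant.

Let $\Omega$ be the product of $z_1^mz_2^{m-1}\cdots z_m$ and the denominator of $\Gamma$. This is the Weyl denominator of type $C$, which is antisymmetric under $G$. In the Laurent polynomial $\Omega\Gamma$, each variable has exponents between $-m$ and $m$. The same holds for its antisymmetrisation $\Omega\sum_gg\Gamma$. But in a monomial of an antisymmetric Laurent polynomial, the exponents have distinct nonzero absolute values. These must be $1,\dots,m$, so $\Omega\sum_gg\Gamma$ is a constant multiple of $\Omega$.

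In the limit $z_1\gg\dots\gg z_m\gg1$, the sum $\sum_gg\Gamma$ becomes the Poincar\'e polynomial of $G$ with parameters $t$ and $-b_1b_2$. The constant is thus $\prod_{i=1}^m[i]_t(1-b_1b_2t^{i-1})$, which is not zero.
\end{proof}

From now on, $f\equiv g$ means $\I(f)=\I(g)$.

\begin{prop}\label{prop:local}
Let $f$ be a Laurent polynomial in $z_1,\dots,z_m$.
\begin{enumerate}
\item If $f$ depends on $z_1$ only through $y_1$, then $\alpha\,e_1f\equiv\gamma\,d_1f+f$.
\item If $f$ depends on $z_m$ only through $x_m$, then $\beta\,d_mf\equiv\delta\,e_mf+f$.
\item If $f$ is symmetric in $z_i$ and $z_{i+1}$, then
\[
d_ie_{i+1}f\equiv t\,e_id_{i+1}f,\qquad
d_if\equiv(t\,d_{i+1}+\theta)f,\qquad
e_{i+1}f\equiv(t\,e_i+\theta)f.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In each case we use \eqref{eq:weight} to find an involution which changes the sign of the integrand.

(1) We have
\[
z(1-a_1/z)(1-a_2/z)\,\mu(z)=(z-q/z)\,\frac{(z^2,q^2z^{-2})_\infty}{\prod_{c\in(a_1,a_2,b_1,b_2)}(cz,qc/z)_\infty}.
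\]
This changes sign under $z\mapsto q/z$. Since $\varphi(s)=\varphi(q/s)$, the product $\varphi(z_1/z_j)\varphi(z_1z_j)$ is invariant under $z_1\mapsto q/z_1$, and so is $y_1$. By \eqref{eq:ab}, the function $(\alpha e_1-\gamma d_1-1)f\Delta\Gamma$ thus changes sign. When the other variables are on the unit circle, it is holomorphic for $q\le|z_1|\le1$. We may therefore integrate over $|z_1|=\sqrt q$. There the involution is complex conjugation, so the integral vanishes.

(2) We have
\[
z^{-1}(1-b_1z)(1-b_2z)\,\mu(z)=(z^{-1}-z)\,\frac{(qz^{\pm2})_\infty}{(a_1z^{\pm1},a_2z^{\pm1},qb_1z^{\pm1},qb_2z^{\pm1})_\infty}.
\]
The map $z_m\mapsto1/z_m$ fixes $x_m$ and exchanges $\varphi(z_i/z_m)$ with $\varphi(z_iz_m)$. Hence it changes the sign of $(\beta d_m-\delta e_m-1)f\Delta\Gamma$.

(3) With $s=z_i/z_{i+1}$, we have
\[
(z_{i+1}-tz_i)\,\varphi(s)=(z_{i+1}-z_i)\,\frac{(qs^{\pm1})_\infty}{(qts^{\pm1})_\infty}.
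\]
The product of the other factors of \eqref{eq:weight} is symmetric in $z_i$ and $z_{i+1}$. Thus $(z_{i+1}-tz_i)g\equiv0$ for every Laurent polynomial $g$ symmetric in these two variables. Now $d_ie_{i+1}-te_id_{i+1}$, $d_i-td_{i+1}-\theta$ and $e_{i+1}-te_i-\theta$ are the products of $z_{i+1}-tz_i$ by
\[
\frac{e_ie_{i+1}}{\kappa z_iz_{i+1}},\qquad\frac1{\kappa(1-q)z_iz_{i+1}}\qquad\text{and}\qquad\frac\kappa{1-q}
\]
respectively, and these three factors are symmetric.
\end{proof}

\section{Insertion histories in several layers}\label{sec:histories}

We describe the algorithm in the direction in which it removes the cells of $\lambda$, column by column. Each of the $m$ layers is represented by a token. For $m=1$, this token plays the role of the special point of a tree-like tableau (Subsection \ref{sub:tlt}).

\subsection{Definitions}

We use three kinds of letters: the \emph{arrows} $D$ and $E$, the \emph{bead} $\bead$, and the \emph{sites} $\site k$ for $k\ge0$. An arrow or a bead carries one token, and the site $\site k$ carries $k$ tokens.

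\begin{defi}
A \emph{configuration of level $n$} is a word with $n$ sites and $m$ tokens, in which no bead has sites on both sides.

To a letter with exactly $a$ sites on its left we attach the following factors:
\begin{itemize}
\item one factor $d\,x^ay^{n-a}$ for $D$, and one factor $e\,x^ay^{n-a}$ for $E$;
\item one factor $x^ay^{n-a}$ for $\bead$;
\item $k$ factors $w\,x^ay^{n-1-a}$ for $\site k$.
\end{itemize}
Reading a configuration $C$ from left to right gives factors $f_1,\dots,f_m$. We set
\[
\Phi(C)=f_1(z_1)\cdots f_m(z_m).
\]
\end{defi}

For instance, for $m=4$ and $n=2$,
\[
\Phi\left(\bead\,\site0\,D\,\site2\right)=y_1^2\cdot d_2x_2y_2\cdot w_3x_3\cdot w_4x_4.
\]

One arrow may be declared \emph{active}, in which case it is underlined. An active $D$ moves to the right and an active $E$ moves to the left. At each step the arrow either \emph{continues} or \emph{stops}, according to Table \ref{tab:moves}. When it continues at an end of the word, it turns back.

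\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|cc|cc|}
\hline
before & continue & weight & stop & weight\\
\hline
$\aD\,D$ & $D\,\aD$ & $1$ & &\\
$\aD\,E$ & $E\,\aD$ & $t$ & &\\
$\aD\,\bead$ & $\bead\,\aD$ & $t$ & $\bead\,\bead$ & $\theta$\\
$\aD\,\site k$ & $\site k\,\aD$ & $qt^k$ & $\site{k+1}$ & $1+q\theta[k]_t$\\
$\aD$ at the right end & $\aE$ & $\delta/\beta$ & $\bead$ & $1/\beta$\\
\hline
$E\,\aE$ & $\aE\,E$ & $1$ & &\\
$D\,\aE$ & $\aE\,D$ & $t$ & &\\
$\bead\,\aE$ & $\aE\,\bead$ & $t$ & $\bead\,\bead$ & $\theta$\\
$\site k\,\aE$ & $\aE\,\site k$ & $t^k$ & $\site{k+1}$ & $\xi(1+q\theta[k]_t)$\\
$\aE$ at the left end & $\aD$ & $\gamma/\alpha$ & $\bead$ & $1/\alpha$\\
\hline
\end{tabular}
\medskip
\caption{The moves of the active arrow.}\label{tab:moves}
\end{table}

A continuing move does not change the word formed by the inactive letters. If this word has length $\ell$, the active arrow has $2\ell+2$ possible \emph{states}, given by a position and a direction. The continuing moves permute these states in a single cycle.

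\begin{defi}
Let $C$ be a configuration with at least one arrow. A \emph{journey} from $C$ consists in activating the leftmost arrow, making at most $2\ell+1$ continuing moves, and then making a stopping move. Its weight is $\alpha\beta$ times the product of the weights of its moves.
\end{defi}

A journey keeps the level and removes one arrow. It leaves each state at most once, so each of the denominators $\alpha$ and $\beta$ occurs at most once. Its weight therefore belongs to $\mathbb N[\alpha,\beta,\gamma,\delta,\xi,q,t,\theta]$.

When no arrow is left, we go down one level. We denote by $|U|_D$ the number of letters $D$ in a word $U$, and similarly for $E$.

\begin{defi}
Let $C=\bead^{k_0}\,\site{k_1}\cdots\site{k_n}\,\bead^{k_{n+1}}$ with $n\ge1$. A \emph{contraction} of $C$ is a choice of words $U_s\in\{D,E\}^{k_s}$ for $0\le s\le n+1$. It leads to the configuration of level $n-1$
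\[
U_0\,U_1\,\site0\,U_2\,\site0\,\cdots\,\site0\,U_n\,U_{n+1},
\]
and its weight is $(q\xi)^{|U_0|_D}\,\xi^{|U_{n+1}|_D}$.
\end{defi}

\begin{defi}\label{def:history}
Let $\lambda=(N^r,(N-1)^{m-r})$. A \emph{history of shape $\lambda$} is a sequence of choices of the following form.
\begin{enumerate}
\item Choose a word $U$ made of $r$ arrows and $m-r$ beads, with weight $\xi^{|U|_D}$, and start from the configuration $\site0^{\,N-1}\,U$.
\item While the configuration contains an arrow, make a journey.
\item If the level is positive, make a contraction and go back to step (2). Otherwise the configuration is $\bead^m$ and the history ends.
\end{enumerate}
The weight $\wt(H)$ of a history $H$ is the product of the weights of these choices.
\end{defi}

A journey starting from a configuration of level $j-1$ with $i$ arrows is said to \emph{remove the cell $(i,j)$}. There are $r$ journeys at level $N-1$ and $m$ journeys at each lower level. Hence every history removes each cell of $\lambda$ once, and always in the same order.

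\subsection{A positive formula for the moments}

Theorem \ref{thm:main} is a consequence of the following more precise statement.

\begin{thm}\label{thm:formula}
Let $\lambda$ be almost rectangular with $m$ parts, and let $P_\lambda=\sum_H\wt(H)$, the sum being over all histories of shape $\lambda$. Then
\[
M_\lambda\cdot\prod_{(i,j)\in\lambda}\left(\alpha\beta-\gamma\delta\,q^{j-1}t^{2m-1-i}\right)=P_\lambda.
\]
\end{thm}

We first give two examples.

\begin{exple}
For $\lambda=(1,0)$, a history has a single journey. The total weights of the journeys from the four initial words are:
\begin{align*}
D\,\bead:&\quad\alpha\beta\theta+\alpha t+\alpha\delta t\theta+\delta t^2,&
\bead\,D:&\quad\alpha+\alpha\delta\theta+\delta t+\gamma\delta t\theta,\\
\bead\,E:&\quad\alpha\beta\theta+\beta t+\beta\gamma t\theta+\gamma t^2,&
E\,\bead:&\quad\beta+\beta\gamma\theta+\gamma t+\gamma\delta t\theta.
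\end{align*}
Multiplying the first line by $\xi$ and adding everything gives $(\alpha\beta-\gamma\delta t^2)M_{(1,0)}$.
\end{exple}

\begin{exple}
Here is a history of shape $(2,2)$, whose third step is a contraction:
\[
\site0\,DE\ \xrightarrow{\ \alpha\delta\xi t\ }\ \site1\,E\ \xrightarrow{\ \beta t\ }\ \bead\,\site1\ \xrightarrow{\ q\xi\ }\ DE\ \xrightarrow{\ \alpha t\ }\ E\,\bead\ \xrightarrow{\ \beta\ }\ \bead\,\bead.
\]
In the first journey the arrow passes $E$, turns back, passes $E$ again and stops on the site. With the initial factor $\xi$, the weight of this history is $\alpha^2\beta^2\delta\,\xi^3qt^3$.
\end{exple}

The proof rests on the fact that each line of Table \ref{tab:moves} is an identity for $\I$.

\begin{lem}\label{lem:move}
Let $C$ be a configuration with an active arrow. Let $C'$ and $C''$ be the results of the continuing move and of the stopping move, and let $p'$ and $p''$ be their weights. Then
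\[
\Phi(C)\equiv p'\,\Phi(C')+p''\,\Phi(C''),
\]
where the last term is omitted if there is no stopping move.
\end{lem}

\begin{proof}
Suppose first that the active arrow meets an arrow or a bead. The two letters have the same number $a$ of sites on their left. They correspond to consecutive variables, and both carry the factor $x^ay^{n-a}$. The product of these two factors is symmetric, so the claim is Proposition \ref{prop:local}(3). For two equal arrows there is nothing to prove.

At the left end, the factor of $\aE$ is $e_1y_1^n$. At the right end, the factor of $\aD$ is $d_mx_m^n$. These cases are parts (1) and (2) of Proposition \ref{prop:local}.

There remain the sites. Let $z_i,\dots,z_{i+k}$ be the variables of the arrow and of the site $\site k$ that it meets. Let $a$ be the number of sites on the left of both, and put $h=x^ay^{n-1-a}$. We shall use
\begin{equation}\label{eq:stop}
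\frac{1-qt^k}{1-q}=1+q\theta[k]_t.
\end{equation}

Consider $\aD\,\site k$. The factor of the arrow is $hd\cdot y$ before it passes the site, and $hd\cdot x$ afterwards. Each token on the site has factor $hw=hd\cdot(1-q)e$. Let $F$ be the product of $(1-q)^k$, of $hd$ in each of the $k+1$ variables, and of the factors of all the other letters. Then
\[
\Phi(C)=F\,y_i\,e_{i+1}\cdots e_{i+k},\qquad
\Phi(C')=F\,e_i\cdots e_{i+k-1}\,x_{i+k},
\]
and $\Phi(C'')=(1-q)F\,e_i\cdots e_{i+k}$. As $F$ is symmetric in $z_i,\dots,z_{i+k}$, we may apply the first relation of Proposition \ref{prop:local}(3) $k$ times. With $y=e+q\xi d$ and $\xi d=x-e$, we get
\begin{align*}
\Phi(C)&\equiv F\,e_i\cdots e_{i+k}+qt^k\,F\,e_i\cdots e_{i+k-1}\,\xi d_{i+k}\\
&=(1-qt^k)\,F\,e_i\cdots e_{i+k}+qt^k\,\Phi(C').
\end{align*}
By \eqref{eq:stop}, this is the claim.

Consider now $\site k\,\aE$. Define $F$ in the same way, with $he$ in place of $hd$. Then
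\[
\Phi(C)=F\,d_i\cdots d_{i+k-1}\,x_{i+k},\qquad
\Phi(C')=F\,y_i\,d_{i+1}\cdots d_{i+k},
\]
and $\Phi(C'')=(1-q)F\,d_i\cdots d_{i+k}$. With $x=\xi d+e$ and $e=y-q\xi d$, we get
\begin{align*}
\Phi(C)&\equiv\xi\,F\,d_i\cdots d_{i+k}+t^k\,F\,e_i\,d_{i+1}\cdots d_{i+k}\\
&=\xi(1-qt^k)\,F\,d_i\cdots d_{i+k}+t^k\,\Phi(C').
\end{align*}
We conclude again by \eqref{eq:stop}.
\end{proof}

The weight of a full turn depends only on the cell being removed. This is what allows us to clear denominators without creating signs.

\begin{lem}\label{lem:turn}
Let $C$ be a configuration of level $n$ with $i\ge1$ arrows. Then
\[
\left(\alpha\beta-\gamma\delta\,q^nt^{2m-1-i}\right)\Phi(C)\equiv\sum_J\wt(J)\,\Phi(C_J),
\]
where $J$ runs over the journeys from $C$, and $C_J$ is the result of $J$.
\end{lem}

\begin{proof}
Activate the leftmost arrow and apply Lemma \ref{lem:move} $2\ell+2$ times, always to the term which continues. The arrow comes back to its initial state, so
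\[
\Phi(C)\equiv\rho\,\Phi(C)+\frac1{\alpha\beta}\sum_J\wt(J)\,\Phi(C_J),
\]
where $\rho$ is the product of the weights of all the continuing moves. During this turn the arrow passes each inactive letter once in each direction. An inactive arrow contributes $t$ to $\rho$, a bead contributes $t^2$, and a site $\site k$ contributes $qt^{2k}$. The two ends contribute $\gamma\delta/(\alpha\beta)$. There are $i-1$ inactive arrows, and $m-i$ tokens on beads and sites. Hence
\[
\rho=\frac{\gamma\delta}{\alpha\beta}\,q^n\,t^{(i-1)+2(m-i)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:formula} and \ref{thm:main}]
We follow the three steps of Definition \ref{def:history}. Writing $x=\xi d+e$ in the sum in \eqref{eq:schur} gives
\[
s_\lambda(x_1,\dots,x_m)=\sum_U\xi^{|U|_D}\,\Phi\left(\site0^{\,N-1}\,U\right).
\]
Journeys are handled by Lemma \ref{lem:turn}. Finally, let $C$ have level $n\ge1$ and no arrow. The factors of a bead on the left, of a token on the $s$-th site and of a bead on the right are
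\[
(q\xi d+e)\,y^{n-1},\qquad(d+e)\,x^{s-1}y^{n-s},\qquad(\xi d+e)\,x^{n-1}.
\]
Expanding them writes $\Phi(C)$ as the weighted sum of $\Phi$ over the contractions of $C$.

At any stage, all the configurations obtained have the same level and the same number of arrows. So Lemma \ref{lem:turn} requires the same multiplier for all of them, namely $\alpha\beta-\gamma\delta q^{j-1}t^{2m-1-i}$ when the cell $(i,j)$ is removed. At the end only $\bead^m$ is left, and $\I(\Phi(\bead^m))=\I(1)=1$. Together with Lemma \ref{lem:sym}, this proves Theorem \ref{thm:formula}. Histories exist, and their weights are nonzero polynomials with coefficients in $\mathbb N$. Theorem \ref{thm:main} follows.
\end{proof}

\subsection{The case \texorpdfstring{$t=q$}{t=q}}

It remains to identify $M_\lambda$ with $K_\lambda$. The following lemma is essentially in \cite{USW,CW18}. Its proof is short in our setting.

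\begin{lem}\label{lem:hankel}
For $m=1$ we have $M_{(N)}=Z_N$. For $t=q$ and any $m$ we have $M_\lambda=K_\lambda$.
\end{lem}

\begin{proof}
Let $X=\xi D+E$ and $Y=q\xi D+E$. For $m=1$, replace $\I(\Phi(C))$ by
\[
\langle X^aDY^b\rangle,\quad\langle X^aEY^b\rangle,\quad\langle X^aY^b\rangle\quad\text{or}\quad\langle X^a(D+E)Y^b\rangle,
\]
according as the token is carried by $D$, $E$, $\bead$ or $\site1$, with $a$ empty sites on its left and $b$ on its right. Modulo the first relation of \eqref{eq:ansatz},
\[
DY=qXD+(D+E)\qquad\text{and}\qquad XE=EY+\xi(D+E).
\]
These identities and the two other relations of \eqref{eq:ansatz} are the four lines of Table \ref{tab:moves} which occur for $m=1$. Contractions come from $Y^n=(q\xi D+E)Y^{n-1}$ and $X^n=X^{n-1}(\xi D+E)$. The proof of Theorem \ref{thm:formula} therefore gives the same formula for $Z_N=\langle X^N\rangle$ as for $M_{(N)}$.

For $t=q$, the first product in $\Delta$ equals $\prod_{i<j}(1-z_i^{\pm1}z_j^{\pm1})$, which is a constant multiple of $\prod_{i<j}(x_i-x_j)^2$. Moreover
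\[
s_\lambda(x_1,\dots,x_m)\prod_{i<j}(x_i-x_j)^2=\det\left(x_k^{\lambda_i+m-i}\right)_{i,k}\,\det\left(x_k^{m-j}\right)_{j,k}.
\]
Expand both determinants and integrate each variable separately (Andr\'eief's identity). We get $\int s_\lambda\Delta=c\,\det(Z_{\lambda_i+2m-i-j})$, with $c$ independent of $\lambda$. Dividing by the same identity for $\lambda=(0^m)$ gives \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rains}]
Set $t=q$, so that $\theta=1$. By Theorem \ref{thm:main} and Lemma \ref{lem:hankel}, the expression in the corollary equals $P_\lambda$ on a nonempty open set of values of $(\alpha,\beta,\gamma,\delta,\xi,q)$. They are thus equal as rational functions. Each factor $\alpha\beta-\gamma\delta q^k$ is irreducible, and vanishes when all the variables are $1$. Since $P_\lambda$ is positive at this point, no such factor divides it.
\end{proof}

\section{Specialisations}\label{sec:special}

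In this section $P_\lambda$ is the generating polynomial of histories, with $\theta$ regarded as an independent variable.

\subsection{Tree-like tableaux}\label{sub:tlt}

We recall what we need from \cite[Sections 2 and 3]{ABN}. A tree-like tableau of size $n+1$ has $n+2$ boundary edges, numbered from $0$ to $n+1$. A tableau $T$ of size $N+1$ is obtained in a unique way from the tableau of size $1$ by successive insertions at edges $c_0,\dots,c_{N-1}$, with $0\le c_n\le n+1$. Its numbers of left points, top points and crossings are
\[
\operatorname{left}(T)=|\{n:c_n=0\}|,\qquad\operatorname{top}(T)=|\{n:c_n=n+1\}|,
\]
\[
\operatorname{cr}(T)=\sum_{n=1}^{N-1}\max(c_{n-1}-c_n,0).
\]

\begin{prop}\label{prop:tlt}
Let $m=1$, $\gamma=\delta=0$ and $\xi=1$. The histories of shape $(N)$ with nonzero weight are in bijection with the tree-like tableaux of size $N+1$. The history corresponding to $T$ has weight
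\[
(\alpha\beta)^N\,\alpha^{-\operatorname{left}(T)}\,\beta^{-\operatorname{top}(T)}\,q^{\operatorname{cr}(T)}.
\]
\end{prop}

\begin{proof}
Let $c_n$ record where the journey of level $n$ stops: $0$ for the left end, $s$ for the $s$-th site, and $n+1$ for the right end. Since $\gamma=\delta=0$, the arrow never turns back. Each value of $c_n$ thus comes from exactly one choice of direction and journey. Stopping at the ends gives the powers of $\alpha$ and $\beta$.

Let us compute the power of $q$ at level $n-1$. If $1\le c_n\le n$, the arrow starts after $c_n-1$ sites. It is a $D$ exactly when $c_{n-1}\ge c_n$, and it then passes $c_{n-1}-c_n$ sites. If $c_n=0$, it is a $D$ exactly when $c_{n-1}\ge1$. It then receives one factor $q$ from the contraction and passes $c_{n-1}-1$ sites. If $c_n=n+1$, no factor $q$ occurs, and the same is true at level $N-1$. The total exponent is $\operatorname{cr}(T)$.
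\end{proof}

\begin{rque}
For $t=1$ and $\theta=0$, the weights of Table \ref{tab:moves} no longer depend on the other tokens, so the $m$ tokens move independently. With the parameters of Proposition \ref{prop:tlt}, a history of shape $(N^m)$ is then a stack of $m$ tree-like tableaux. The parameters $t$ and $\theta$ measure the interaction between these layers.
\end{rque}

\subsection{A product formula}

One virtue of the insertion algorithm is that it explains why tree-like tableaux are counted by a product. This extends to several layers. For $\theta=1$, the next formula agrees with the case of almost rectangular shapes in \cite{CW18}.

\begin{prop}
Let $\lambda=(N^r,(N-1)^{m-r})$. For $q=t=\xi=1$,
\[
P_\lambda=\binom mr\prod_{(i,j)\in\lambda}\Big(\alpha+\beta+\gamma+\delta+(\alpha+\gamma)(\beta+\delta)\big(j-1+\theta(m-i)\big)\Big).
\]
\end{prop}

\begin{proof}
With these parameters, the direction of an arrow has no effect on any weight until the arrow becomes active. We may therefore choose it at that moment. The start then offers $\binom mr$ choices, and a contraction offers only one.

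Consider the removal of the cell $(i,j)$, and sum over both directions and all journeys. The four journeys which stop at an end have weights $\alpha,\beta,\gamma,\delta$. Four journeys stop on any given bead or site, one for each initial and final direction. Their weights are $\alpha\beta$, $\alpha\delta$, $\beta\gamma$ and $\gamma\delta$, multiplied by $\theta$ for a bead and by $1+k\theta$ for $\site k$. As there are $j-1$ sites, and $m-i$ tokens on beads and sites, these last factors add up to $j-1+\theta(m-i)$.
\end{proof}

\subsection{Modified Macdonald polynomials}

Let $\gamma=\delta=0$. Then $P_{(N^m)}/(\alpha\beta)^{mN}$ is a polynomial in $1/\alpha$ and $1/\beta$. We identify its homogeneous component of highest degree. For related moments of the multivariate Al-Salam--Carlitz weight, see \cite{BF}.

We first state the formula of Haglund, Haiman and Loehr \cite{HHL} for a rectangle and two letters $E<D$. For $U,V\in\{D,E\}^m$, let
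\begin{align*}
\des(U,V)&=|\{a:\ U_a=D,\ V_a=E\}|,\\
\inv(U,V)&=|\{a<b:\ U_a\ne U_b,\ U_a=V_a\}|.
\end{align*}
These count the descents and the inversion triples of a row $U$ placed on top of a row $V$. Then
\begin{equation}\label{eq:HHL}
\widetilde H_{(m^N)}(A,B;u,v)=\sum\ \prod_{n=0}^{N-1}A^{|W_n|_E}B^{|W_n|_D}\,u^{\inv(W_n,W_{n+1})}\,v^{(n+1)\des(W_n,W_{n+1})},
\end{equation}
where the sum is over $W_0,\dots,W_{N-1}\in\{D,E\}^m$, and $W_N=D^m$.

\begin{prop}\label{prop:macdonald}
For $\gamma=\delta=0$, the component of degree $mN$ in $1/\alpha$ and $1/\beta$ of $P_{(N^m)}/(\alpha\beta)^{mN}$ is
\[
t^{N\binom m2}\;\widetilde H_{(m^N)}\left(\frac1\alpha,\frac\xi\beta;\ \frac1t,\ q\right).
\]
\end{prop}

\begin{proof}
Put $A=1/\alpha$ and $B=\xi/\beta$. The histories which contribute are those in which every journey stops at an end without turning back. Such a history is determined by the words $W_n\in\{D,E\}^m$ formed by the arrows at the beginning of each level $n$. These words are arbitrary.

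Let $k=|W_{n+1}|_E$, with $W_N=D^m$. The first $k$ arrows of $W_n$ come from beads on the left. Each $D$ among them receives $q$ from the contraction and $q^n$ from the sites. The other arrows receive no factor $q$. Each pair of arrows contributes one factor $t$, except for an $E$ followed by a $D$, which never meet. Let $\ed(U)$ be the number of pairs $a<b$ with $U_a=E$ and $U_b=D$. Level $n$ thus contributes
\[
t^{\binom m2}\,A^{|W_n|_E}B^{|W_n|_D}\;t^{-\ed(W_n)}\;q^{(n+1)\des(W_n,E^kD^{m-k})}.
\]

To compare with \eqref{eq:HHL}, we fix all the numbers $|W_n|_E$ and sum successively over $W_0,W_1,\dots$. It is then enough to show the following, for any $V$ with $|V|_E=k$. On the words $U$ with a given number of letters $E$, the two pairs of statistics
\[
\big(\inv(U,V),\,\des(U,V)\big)\qquad\text{and}\qquad\big(\ed(U),\,\des(U,E^kD^{m-k})\big)
\]
have the same distribution.

If $V_a\ne V_{a+1}$, exchange the positions $a$ and $a+1$ in both $U$ and $V$. This preserves $\des$. It also preserves $\inv$, because when $U_a\ne U_{a+1}$ the conditions $U_a=V_a$ and $U_{a+1}=V_{a+1}$ are equivalent. We may therefore assume that $V=E^kD^{m-k}$. In this case, reversing the last $m-k$ letters of $U$ preserves $\des$ and turns $\inv$ into $\ed$.
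\end{proof}

\section*{Perspectives}

Rains' conjecture remains open for general shapes. Our proof exchanges two variables only when they carry almost the same factor. When their degrees differ by two, Proposition \ref{prop:local} produces a negative coefficient:
\[
d_1^2\equiv t\,d_2^2+(t-1)\,d_1d_2+\theta\,(d_1+d_2).
\]
For general shapes, single products will have to be replaced by sums in which such terms cancel. Is there a family of such sums which is stable under journeys?

Proposition \ref{prop:macdonald} places $P_{(N^m)}$ between the generating polynomial of tree-like tableaux and a modified Macdonald polynomial. It would be interesting to know whether the whole of $P_{(N^m)}$ is the Hilbert series of a natural multigraded module. Rectangular Koornwinder polynomials have also been related to the fluctuations of the current in the PASEP \cite{FV}, and by Remark \ref{rem:mimachi} histories give a positive model for their values.

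Finally, we have defined our objects through their insertion histories only. We do not know how to draw them as sets of points in space, nor whether they are related to the non-ambiguous trees of dimension $(d,k)$ of \cite{ABDHL}.

\end{document}
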